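\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bl}{_{\mathrm b}}
\newcommand{\rd}{_{\mathrm r}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{Odd ranks, two-color partitions and Garvan's $k$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Kumar proved analytically that partitions with positive odd rank are as numerous as certain two-color partitions with even smallest part, and they asked for a bijection. We construct one, together with a statistic on the two-color partitions that determines the rank of the image. We then extend both the identity and the bijection from Dyson's rank to Garvan's $k$-rank for every $k\geq2$, with a refinement by the number of parts. Their representation of the mock theta function $f_3(q)$ becomes a special case of an infinite family of three-variable identities.
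\end{abstract}
\maketitle

\section{Introduction}

Andrews and Kumar \cite[Theorem 1.1]{ak} recently discovered the representation
\begin{align}\label{akf}
f_3(q):=\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2}=\frac1{(q;q)_\infty}-4\sum_{m=1}^\infty\frac{q^{2m}}{(q^{2m};q^2)_{m+1}(q^{2m+1};q)_\infty}
\end{align}
of Ramanujan's third order mock theta function. Here and below,
\begin{align*}
(A;q)_n=\prod_{i=0}^{n-1}(1-Aq^i),\qquad \qb{n}{j}_q=\frac{(q;q)_n}{(q;q)_j(q;q)_{n-j}},
\end{align*}
the latter being $0$ unless $0\leq j\leq n$.

The combinatorial content of \eqref{akf} concerns Dyson's rank, $\rank(\lambda)=\lambda_1-\ell(\lambda)$, where $\lambda_1$ is the largest part of $\lambda$ and $\ell(\lambda)$ is the number of parts. Call a partition into blue and red parts a \emph{$G$-partition} if its smallest part is an even number $2m$ and its red parts are even numbers in $(2m,4m]$. If $G(n)$ counts the $G$-partitions of $n$, and $N_o^+(n)$ counts the partitions of $n$ whose rank is positive and odd, then \cite[Theorem 1.2]{ak}
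\begin{align}\label{akg}
N_o^+(n)=G(n).
\end{align}
The proof in \cite{ak} is analytic, and a bijection is requested there. Since then, Banerjee, Bringmann and Dixit \cite{bbd} have related the companion of $G(n)$ with odd smallest part to restricted overpartitions, and Keith and Sagan \cite{ks} have proved that relation bijectively. We know of no earlier bijection for \eqref{akg}.

We show that \eqref{akg} is the first of an infinite family of identities, and we prove all of them bijectively. Let $k\geq2$. Garvan's \emph{$k$-rank} \cite{garvan} is defined for partitions with at least $k-1$ successive Durfee squares. If the $(k-1)$st square has side $d$, the $k$-rank is the number of columns of length at most $d$ to the right of the first square, minus the number of parts below the $(k-1)$st square. The $2$-rank is Dyson's rank.

To \emph{strip} a partition with smallest part $s$ is to delete its $s$ smallest parts. We allow this only when there are more than $s$ parts. (The deleted parts are the rows of the lower-Durfee square of Dixit and Yee \cite{dy}.) Let $\mathcal G_k$ be the set of ordinary partitions that can be stripped $k-2$ times in succession and satisfy the following condition:
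\begin{quote}
if $s$ is the smallest part of the original partition and $m$ is the smallest remaining part, then each of $m,m+1,\dots,m+s$ occurs an even number of times among the remaining parts.
\end{quote}
Let $G_k(n)$ count the partitions of $n$ in $\mathcal G_k$, and $G_k(\ell,n)$ those with $\ell$ parts. Thus $\mathcal G_2$ consists of the partitions in which every part up to twice the smallest has even multiplicity. Cutting in half the red parts and the smallest parts of a $G$-partition shows that $G_2(n)=G(n)$.

\begin{theorem}\label{main}
Let $k\geq2$ and $n\geq1$. The number of partitions of $n$ with positive odd $k$-rank equals $G_k(n)$, and there is an explicit bijection between the two sets. Moreover, the number of partitions of $n$ with odd $k$-rank and exactly $\ell$ parts is
\begin{align*}
G_k(\ell,n)+G_k(\ell+1,n).
\end{align*}
\end{theorem}

For example, the partitions of $8$ with positive odd $3$-rank are $5+2+1$, $4+3+1$ and $4+2+1+1$. Those in $\mathcal G_3$ are $5+1+1+1$, $3+1+1+1+1+1$ and $2+2+2+2$.

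For Dyson's rank we can say more: the exact value of the rank, odd or even, can be read from a two-color partition. Let $\mathcal C$ be the set of nonempty two-color partitions whose blue parts are distinct and whose red parts are even. We write $\pi\in\mathcal C$ as $\pi_1\geq\dots\geq\pi_p$, placing a blue part before the red parts of the same size. A \emph{string} is a maximal sequence of consecutive entries of this list that are all even. Let $\beta(\pi)$ be the number of strings that begin with a blue part, and let $\red(\pi)$ be the number of red parts. Put $\epsilon(\pi)=1$ if $\pi_p$ is even and $\epsilon(\pi)=0$ otherwise.

\begin{theorem}\label{master}
There is an explicit size-preserving bijection $\Phi$ from $\mathcal C$ to the set of nonempty partitions such that $\lambda=\Phi(\pi)$ satisfies
\begin{align*}
\ell(\lambda)=p+\red(\pi),\qquad
\rank(\lambda)=2\left(\lceil\pi_1/2\rceil-p+\beta(\pi)\right)-\epsilon(\pi).
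\end{align*}
In particular, $\lambda$ has odd rank exactly when the smallest part of $\pi$ is even. Also, the number of diagonal hooks of $\lambda$ of odd length equals the number of odd parts of $\pi$.
\end{theorem}

Given a $G$-partition with smallest part $2m$, color all parts $2m$ red. Then replace pairs of equal blue parts $x\bl+x\bl$ by $(2x)\rd$ until the blue parts are distinct. (Keith and Sagan \cite[Section 4]{ks} merge and split parts in a similar way.) The result $\pi\in\mathcal C$ is the \emph{merged form} of the $G$-partition. We set
\begin{align*}
\rho=\lceil\pi_1/2\rceil-p+\#\{\text{strings of $\pi$, other than the last, that begin with a blue part}\}.
\end{align*}
The next theorem answers the question of Andrews and Kumar in a refined form.

\begin{theorem}\label{refined}
There is an explicit bijection $\Theta$ from the $G$-partitions of $n$ to the partitions of $n$ with positive odd rank, under which the image has rank $|2\rho+(-1)^\rho|$. Furthermore, for every integer $u$, the number of partitions of $n$ with rank $2u+1$ equals the number of $G$-partitions of $n$ with $\rho\in\{u,u+1\}$.
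\end{theorem}

For $n=8$, the example considered in \cite{ak}, the bijection is as follows.
\begin{align*}
\begin{array}{l|l|r|l}
G\text{-partition}&\text{merged form}&\rho&\text{image under }\Theta\\ \hline
8\bl&8\rd&3&7+1\\
6\bl+2\bl&6\bl+2\rd&1&4+2+2\\
3\bl+3\bl+2\bl&6\rd+2\rd&1&5+1+1+1\\
4\bl+4\bl&4\rd+4\rd&0&4+3+1\\
4\bl+2\bl+2\bl&4\bl+2\rd+2\rd&-1&5+3\\
4\rd+2\bl+2\bl&4\rd+2\rd+2\rd&-1&6+1+1\\
2\bl+2\bl+2\bl+2\bl&2\rd+2\rd+2\rd+2\rd&-3&8
\end{array}
\end{align*}

Our constructions also generalize \eqref{akf}. Let $R_k(z,y)$ be the generating function of partitions with at least $k-1$ successive Durfee squares, where $z$ marks the $k$-rank, $y$ the number of parts and $q$ the size. Define the polynomials
\begin{align}\label{W}
W_{k,m}(y)=\sum_{1\leq s_1\leq\dots\leq s_{k-1}=m}(-yq^{m+s_1+1};q)_{m-s_1}\prod_{i=1}^{k-2}y^{s_i}q^{s_i^2}\qb{s_{i+1}-1}{s_i-1}_q,
\end{align}
so that $W_{2,m}(y)=1$.

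\begin{theorem}\label{series}
For every $k\geq2$,
\begin{align*}
\frac{R_k(z,y)-R_k(-z,y)}{2}=y\left(z+\frac yz\right)\sum_{m=1}^\infty\frac{q^{2m}(q^{2m};q^2)_\infty(-yq^{2m+1};q)_\infty}{(z^2q^{2m};q^2)_\infty(y^2q^{2m}/z^2;q^2)_\infty}\,W_{k,m}(y).
\end{align*}
\end{theorem}

Identity \eqref{akf} is the case $k=2$, $y=z=1$. Including the even ranks gives a representation of the whole rank generating function.

\begin{corollary}\label{dyson}
We have
\begin{align*}
R_2(z,y)=\sum_{m=1}^\infty yq^{2m-1}\left(1+zq+\frac{yq}z+yq^{2m}\right)\frac{(q^{2m};q^2)_\infty(-yq^{2m+1};q)_\infty}{(z^2q^{2m};q^2)_\infty(y^2q^{2m}/z^2;q^2)_\infty}.
\end{align*}
\end{corollary}

Section \ref{pre} contains the elementary bijections that we need. Theorems \ref{master} and \ref{refined} are proved in Sections \ref{words} and \ref{odd}, and Theorem \ref{main} in Section \ref{krank}. Section \ref{rep} gives Theorem \ref{series} and Corollary \ref{dyson}. Two remaining questions are stated in Section \ref{conc}.

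\section{Preliminaries}\label{pre}

All series are formal power series in $q$, and $Q=q^2$ throughout. We write $|\sigma|$ for the sum of the entries of a partition or multiset $\sigma$.

We regard each series as the generating function of a definite set, with sums as disjoint unions and products as Cartesian products. The series $1/(q;q)_b$ counts partitions with at most $b$ parts. Equivalently, it counts multisets of $b$ nonnegative integers or, by conjugation, partitions with parts at most $b$. The series $1/(q^{a+1};q)_b$ counts partitions with parts in $(a,a+b]$, and $(-q^{a+1};q)_b$ counts those among them with distinct parts. The $q$-multinomial coefficient $\qb{n}{a_1,\dots,a_t}_q$ counts, by their number of inversions, the words with $a_i$ copies of the $i$th letter of an ordered alphabet. Words in two letters are identified with partitions in a rectangle.

We write $A\doteq B$ when we have an explicit weight-preserving bijection between the sets counted by $A$ and $B$. No signed sets are used.

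Identifying two consecutive letters of the alphabet, and recording the subword that they form, gives
\begin{align}\label{regroup}
\qb{n}{\dots,a,b,\dots}_q\doteq\qb{n}{\dots,a+b,\dots}_q\qb{a+b}{a}_q.
\end{align}
Conjugating the partition counted by the last factor interchanges $a$ and $b$. So the lower entries may be permuted and grouped bijectively in any way, which we call \emph{regrouping}. Removing a staircase gives
\begin{align}\label{stair}
(-yq^{a+1};q)_b\doteq\sum_{e=0}^b y^eq^{ae+\binom{e+1}2}\qb{b}{e}_q.
\end{align}

The first lemma goes back to Franklin; see \cite{sylvester}.

\begin{lemma}\label{franklin}
For $a,b\geq0$,
\begin{align*}
\frac1{(q;q)_b}\doteq\qb{a+b}{a}_q\frac1{(q^{a+1};q)_b}.
\end{align*}
\end{lemma}

\begin{proof}
For $0\leq i\leq b$, let $S_i$ be the set of sequences $\xi_1\geq\dots\geq\xi_b\geq\xi_{b+1}=0$ with $\xi_1-\xi_{i+1}\leq a$. Then $S_0\supseteq\dots\supseteq S_b$. The first set is counted by $1/(q;q)_b$ and the last by $\qb{a+b}a_q$. For $i\geq1$, the map
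\begin{align*}
\xi\longmapsto(\xi_2-1,\dots,\xi_i-1,\ \xi_1-a-1,\ \xi_{i+1},\dots,\xi_b)
\end{align*}
is a bijection from $S_{i-1}\setminus S_i$ to $S_{i-1}$, and it lowers the size by $a+i$. For $i=1,\dots,b$ in turn, apply it until $S_i$ is reached, recording a part $a+i$ at each application.
\end{proof}

Multiplying by $1/(q;q)_a$ and iterating, we obtain
\begin{align}\label{algZ}
\frac1{(q;q)_{a_1}\cdots(q;q)_{a_t}}\doteq\qb{n}{a_1,\dots,a_t}_q\frac1{(q;q)_n},\qquad n=a_1+\dots+a_t.
\end{align}
Separating the odd and even entries of a multiset and then using \eqref{algZ} in base $Q$ gives
\begin{align}\label{parity}
\frac1{(q;q)_j}\doteq\sum_{e=0}^j\frac{q^e}{(Q;Q)_e(Q;Q)_{j-e}}\doteq\frac{H_j}{(Q;Q)_j},\qquad H_j:=\sum_{e=0}^jq^e\qb je_Q.
\end{align}

The next lemma is a three-letter form of the equidistribution of the flag-major index and the length on signed permutations \cite{abr}. Its proof is in the spirit of the transformation of Foata and Han \cite{fh}.

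\begin{lemma}\label{signed}
For $0\leq j\leq M$,
\begin{align*}
H_j\qb Mj_Q\doteq(-q^{M-j+1};q)_j\qb Mj_q.
\end{align*}
\end{lemma}

\begin{proof}
Consider words $u$ in the alphabet $-<0<+$, with $n_-,n_0,n_+$ letters of each kind. Put
\begin{align*}
F(u)=2\inv(u)+n_-,\qquad L(u)=\inv(u)+n_-n_0+\binom{n_-+1}2.
\end{align*}
By regrouping and \eqref{stair}, both sides count the words of length $M$ with $n_0=M-j$, the left side by $F$ and the right side by $L$.

Let $u^*$ be $u$ reversed, with $+$ and $-$ interchanged. Then $\inv(u^*)=\inv(u)$, so $F(u^*)=F(u)+n_+-n_-$. Writing $t=n_++n_-$, we have
\begin{align*}
F(u{+})&=F(u),& F(u0)&=F(u^*)+t,& F(u{-})&=F(u^*)+t+2n_0+1,\\
L(u{+})&=L(u),& L(u0)&=L(u)+t,& L(u{-})&=L(u)+t+2n_0+1.
\end{align*}
Let $\Psi$ fix the empty word, and set $\Psi(u{+})=\Psi(u){+}$ and $\Psi(ux)=\Psi(u^*)x$ for $x\in\{0,-\}$. By induction on the length, $\Psi$ is a bijection that preserves the length and the number of zeros, and $L(\Psi(u))=F(u)$.
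\end{proof}

We shall use the classical encoding of partitions by binary words. A nonempty partition $\lambda$ with Frobenius symbol $(a_1>\dots>a_d\geq0;\ b_1>\dots>b_d\geq0)$ is encoded by
\begin{align}\label{code}
w=0^{a_d}1^{b_d+1}\,0^{a_{d-1}-a_d}1^{b_{d-1}-b_d}\cdots0^{a_1-a_2}1^{b_1-b_2}.
\end{align}
This is a bijection onto the binary words that end in $1$. Trailing zeros, when present, are ignored. A \emph{run} is a maximal factor of $1$'s, and $\wt(w)$ is the sum of the positions at which the runs end. These positions are the diagonal hook lengths $a_i+b_i+1$, so $\wt(w)=|\lambda|$. The number of runs is the side $d(\lambda)$ of the Durfee square, and the number of $1$'s is $\ell(\lambda)$. The last $1$ is at position $h(\lambda):=\lambda_1+\ell(\lambda)-1$, and
\begin{align}\label{rankh}
\rank(\lambda)=h(\lambda)+1-2\ell(\lambda).
\end{align}

Our last tool is a version of Bressoud's insertion of peaks into lattice paths \cite{bressoud}.

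\begin{lemma}\label{uplift}
Consider pairs $(\lambda,P)$, where $\lambda$ is a nonempty partition and $P$ is a finite multiset of integers in $[0,h(\lambda)-1]$. There is an explicit bijection from these pairs to nonempty partitions $\tilde\lambda$ such that $\tilde d:=d(\tilde\lambda)=d(\lambda)+\#P$ and
\begin{align*}
|\tilde\lambda|=|\lambda|+|P|+\tilde d^{\,2}-1,\qquad \ell(\tilde\lambda)=\ell(\lambda)+\tilde d-1,\qquad h(\tilde\lambda)=h(\lambda)+2(\tilde d-1).
\end{align*}
In particular, $\rank(\tilde\lambda)=\rank(\lambda)$.
\end{lemma}

\begin{proof}
Let $w$ encode $\lambda$, and put $h=h(\lambda)$. Adjoin to $P$ the end positions of all runs of $w$ except the last. This gives a multiset $p_1\leq\dots\leq p_c$ with $c=d(\lambda)-1+\#P$. For each $i$, insert a factor $10$ after the first $p_i$ letters of $w$.

The new word $\tilde w$ ends in $1$. Its factors $10$ are exactly the inserted ones, because every old factor $10$ has been separated. Hence $\tilde w$ has $c+1$ runs, length $h+2c$ and $\ell(\lambda)+c$ ones, and
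\begin{align*}
\wt(\tilde w)=h+2c+\sum_{i=1}^c(p_i+2i-1)=\wt(w)+|P|+(c+1)^2-1.
\end{align*}
Conversely, delete simultaneously all factors $10$ from a word that ends in $1$. The remaining word $w$ ends in $1$, and at least one deletion has occurred inside each factor $10$ of $w$. The positions of the other deletions form $P$.
\end{proof}

\section{Two-color partitions and binary words}\label{words}

We cut the word \eqref{code} into blocks of length two. The three nonzero blocks will record the three kinds of parts of a partition in $\mathcal C$. Subtracting a minimal partition, as in Step 1 below, is MacMahon's method. Step 2 is an insertion argument of the kind familiar for the major index \cite{hlr}; compare also Konan's correspondence between flat and regular colored partitions \cite{konan}.

\begin{proof}[\textbf{Proof of Theorem \ref{master}}]
\emph{Step 1: separating the colors from the sizes.}
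Given $\pi\in\mathcal C$, let $v=B_1\cdots B_p$, where
\begin{align*}
B_i=\begin{cases}10&\text{if $\pi_i$ is odd},\\ 01&\text{if $\pi_i$ is blue and even},\\ 11&\text{if $\pi_i$ is red}.\end{cases}
\end{align*}
Call an index $i$ \emph{closed} if $i\geq2$, $B_{i-1}$ ends with $1$ and $B_i$ begins with $1$. This means that $\pi_{i-1}$ is even and $\pi_i$ is odd or red. Call the other indices \emph{open}, and let $d$ be their number. Put $o_i=1+\#\{i'>i:i'\text{ open}\}$. Then $o_1=d$ and $o_p=1$.

Fix any word $v$ made of $p\geq 1$ nonzero blocks. The defining conditions of $\mathcal C$ say exactly that the numbers $\lceil\pi_i/2\rceil$ are positive and weakly decreasing, with $\lceil\pi_{i-1}/2\rceil>\lceil\pi_i/2\rceil$ whenever $i\geq2$ is open. Therefore
\begin{align}\label{mu}
\lceil\pi_i/2\rceil=o_i+\mu_i,
\end{align}
where $\mu_1\geq\dots\geq\mu_p\geq0$ is arbitrary. From now on we identify $\pi$ with the pair $(v,\mu)$.

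The block $B_i$ contains the end of a run of $v$ exactly when $i=p$ or $i+1$ is open. That end is at position $2i-1$ if $B_i=10$, and at $2i$ otherwise. Every block $10$ contains such an end. Hence, if $\omega$ is the number of odd parts of $\pi$, then $\wt(v)=2\sum_io_i-\omega$, and
\begin{align}\label{size}
|\pi|=\wt(v)+2|\mu|.
\end{align}

\emph{Step 2: inserting the zero blocks.}
Every binary word ending in $1$, padded with a zero if its length is odd, has a unique expression
\begin{align*}
w=(00)^{x_1}B_1\,(00)^{x_2}B_2\cdots(00)^{x_p}B_p
\end{align*}
with nonzero blocks $B_i$ and integers $x_i\geq0$. Keep $v=B_1\cdots B_p$ fixed. Let $C$ be the set of closed indices $i$ with $x_i>0$, and put $c=\#C$. Call an index \emph{active} if it is open or lies in $C$, and put $g_i=1+\#\{i'>i:i'\text{ active}\}$. On the active indices, $g_i$ takes each of the values $1,\dots,d+c$ once.

In $w$, the block $B_i$ contains the end of a run exactly when $i=p$ or $i+1$ is active. So each $i\in C$ creates one new end, in $B_{i-1}$, and each block $00$ inserted just before $B_i$ moves $g_i$ ends two places to the right. Thus
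\begin{align}\label{gain}
\wt(w)=\wt(v)+2\sum_{i\in C}(i-1)+2\sum_{i=1}^px_ig_i.
\end{align}
Form a partition $\nu$ by taking $x_i$ parts equal to $g_i$ for each active $i$, and adding $i-1$ to one of these parts when $i\in C$. The enlarged part is
\begin{align}\label{large}
g_i+i-1=d+c+\#\{i'<i:i'\text{ not active}\},
\end{align}
which lies in $[d+c,p]$. All other parts are at most $d+c$.

We claim that $(x_1,\dots,x_p)\mapsto\nu$ is a bijection onto the partitions with parts at most $p$. Given such a partition $\nu$, pad it with zeros and put $\nu_0=\infty$. There is exactly one $c\geq0$ with $\nu_c\geq d+c\geq\nu_{c+1}$, namely the largest $c$ with $\nu_c\geq d+c$. The numbers $\nu_i-d-c$ for $1\leq i\leq c$ lie in $[0,p-d-c]$. By \eqref{large}, they specify exactly one $c$-element subset $C$ of the $p-d$ closed indices. Now the $g_i$ are known. For active $i$, the multiplicity of $g_i$ among $\nu_{c+1},\nu_{c+2},\dots$ gives $x_i$ if $i$ is open, and $x_i-1$ if $i\in C$. The other $x_i$ vanish. This proves the claim.

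\emph{Step 3: the map and its statistics.}
Given $\pi=(v,\mu)$, let $\nu$ be the conjugate of $\mu$, let $w$ be the corresponding word from Step 2, and let $\lambda=\Phi(\pi)$ be the partition encoded by $w$. Then $\Phi$ is a bijection, and $|\lambda|=|\pi|$ by \eqref{size} and \eqref{gain}. Counting ones gives $\ell(\lambda)=p+\red(\pi)$. The runs ending at odd positions correspond to the blocks $10$, which proves the statement about hooks. Since $\sum_ix_i=\ell(\nu)=\mu_1$, we find, using \eqref{rankh}, that
\begin{align}\label{hook}
h(\lambda)=2(p+\mu_1)-1+\epsilon(\pi),\qquad \rank(\lambda)=2\mu_1-2\red(\pi)+\epsilon(\pi).
\end{align}

Finally, consider the contribution of each index $i$ to $d+\red(\pi)-p$. It is $1$ if $\pi_i$ is red and begins a string, $-1$ if $\pi_i$ is odd and directly follows a string, and $0$ otherwise. Every string is followed by an odd part, except for the last string when $\epsilon(\pi)=1$. Hence $d+\red(\pi)-p=\epsilon(\pi)-\beta(\pi)$. Substituting this and $\mu_1=\lceil\pi_1/2\rceil-d$ in \eqref{hook} gives the formula for the rank.
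\end{proof}

As an illustration, take $\pi=10\bl+7\bl+6\rd+5\bl+4\bl$. Then $v=01\,10\,11\,10\,01$, the open indices are $1,3,5$, and $\mu=(2,1,1,1,1)$. Hence $\nu=(5,1)$, $C=\{4\}$ and $w=01\,10\,11\,00\,10\,00\,01$. This encodes $\Phi(\pi)=9+6+5+5+4+3$, whose rank is $3=2(5-5+2)-1$.

\section{Partitions with positive odd rank}\label{odd}

Let $\mathcal E\subset\mathcal C$ consist of the partitions with even smallest part. Let $\mathcal M\subset\mathcal E$ consist of those in which every copy of the smallest part is red, or equivalently the first copy is red.

\begin{proof}[\textbf{Proof of Theorem \ref{refined}}]
Passing to the merged form is a bijection from $G$-partitions to $\mathcal M$. Indeed, if the smallest part is $2m$, it is undone by splitting each red part greater than $4m$ into two equal blue parts and coloring the parts $2m$ blue.

The \emph{pivot} of a partition in $\mathcal E$ is the first part of its last string. Both the pivot and the first copy of the smallest part are even and are the first parts of their size. So either may be recolored without leaving $\mathcal E$. Let $\mathcal E^-$ and $\mathcal E^+$ consist of the partitions in $\mathcal E$ with red and blue pivot, respectively.

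For $\pi\in\mathcal M$, form $\pi^-$ by exchanging the colors of the pivot and the first copy of the smallest part. If these are the same part, put $\pi^-=\pi$. Form $\pi^+$ by coloring the pivot of $\pi^-$ blue. The maps $\pi\mapsto\pi^\pm$ are bijections from $\mathcal M$ to $\mathcal E^\pm$. They change only colors in the last string, so Theorem \ref{master} gives
\begin{align}\label{pm}
\rank\Phi(\pi^\pm)=2\rho\pm1,\qquad \ell(\Phi(\pi^-))=\ell(\Phi(\pi^+))+1=p+\red(\pi).
\end{align}
Since $\Phi$ maps $\mathcal E=\mathcal E^-\sqcup\mathcal E^+$ onto the partitions with odd rank, the second assertion of the theorem follows.

Exactly one of $2\rho-1$ and $2\rho+1$ is congruent to $1$ modulo $4$, namely $2\rho+(-1)^\rho$. Choosing the corresponding one of $\Phi(\pi^-)$ and $\Phi(\pi^+)$ is therefore a bijection from $\mathcal M$ to the partitions with rank congruent to $1$ modulo $4$. To define $\Theta$, we conjugate the chosen partition if its rank is negative. Conjugation carries the partitions with ranks $-3,-7,\dots$ bijectively to those with ranks $3,7,\dots$, and so $\Theta$ has the required properties.
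\end{proof}

We record one more property of $\Theta$. By \eqref{rankh} and \eqref{pm}, the partitions $\Phi(\pi^-)$ and $\Phi(\pi^+)$ have the same value of $h$, and conjugation preserves $h$. So if $\pi^-=(v,\mu)$ and $\lambda$ is the corresponding partition of positive odd rank, then \eqref{size} and \eqref{hook} give
\begin{align}\label{theta}
|\lambda|=\wt(v)+2|\mu|,\qquad h(\lambda)=2(p+\mu_1).
\end{align}

\section{Extension to Garvan's $k$-rank}\label{krank}

Put $r=k-2$. In this section $\mathbf j$ runs over the integer sequences $0=j_0\leq j_1\leq\dots\leq j_r$, and
\begin{align*}
A_{\mathbf j}=H_{j_r}\qb{j_r}{j_1-j_0,\dots,j_r-j_{r-1}}_q\ \prod_{i=1}^ry^{j_i+1}q^{(j_i+1)^2}.
\end{align*}
For $r=0$ there is a single sequence, and $A_{\mathbf j}=1$. We first reduce the $k$-rank to Dyson's rank.

\begin{lemma}\label{reduce}
With $\lambda$ running over the nonempty partitions,
\begin{align*}
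R_k(z,y)\doteq\sum_{\mathbf j}\frac{A_{\mathbf j}}{(Q;Q)_{j_r}}\sum_\lambda z^{\rank(\lambda)}y^{\ell(\lambda)}q^{|\lambda|+j_rh(\lambda)}.
\end{align*}
\end{lemma}

\begin{proof}
Let the first $k-1$ successive Durfee squares of a partition $\Lambda$ have sides $d_r\geq\dots\geq d_0\geq1$. Take the last of these squares, the rows below it, and the columns of length at most $d_0$ to the right of the first square. They form a partition $\lambda^0$ with $d(\lambda^0)=d_0$, whose rank is the $k$-rank of $\Lambda$.

For $1\leq i\leq r$, the partition to the right of the square of side $d_{i-1}$ is counted by $\qb{d_i}{d_{i-1}}_q$. By Lemma \ref{franklin}, it combines with the columns to the right of the first square whose lengths lie in $(d_{i-1},d_i]$ to give a multiset $\sigma_i$ of $d_i-d_{i-1}$ nonnegative integers. In this way $\Lambda$ corresponds to an arbitrary nonempty partition $\lambda^0$ and arbitrary finite multisets $\sigma_1,\dots,\sigma_r$ of nonnegative integers, with
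\begin{align*}
|\Lambda|=|\lambda^0|+\sum_{i=1}^r\left(d_i^2+|\sigma_i|\right),\qquad \ell(\Lambda)=\ell(\lambda^0)+\sum_{i=1}^rd_i.
\end{align*}

Now perform the following step for $i=1,\dots,r$. Let $P_i$ consist of the entries of $\sigma_i$ that are less than $h(\lambda^{i-1})$. Let $\tau_i$ consist of the other entries, each reduced by $h(\lambda^{i-1})$. Let $\lambda^i$ be the image of $(\lambda^{i-1},P_i)$ under Lemma \ref{uplift}. The step $(\lambda^{i-1},\sigma_i)\mapsto(\lambda^i,\tau_i)$ preserves the rank, and it is a bijection on the set of pairs consisting of a nonempty partition and a finite multiset of nonnegative integers.

Put $j_i=\#\tau_1+\dots+\#\tau_i$ and $E_i=|\lambda^i|+j_ih(\lambda^i)$. By Lemma \ref{uplift} and induction, $d(\lambda^i)=d_i-j_i$. The same lemma gives $\ell(\lambda^i)-\ell(\lambda^{i-1})=d_i-j_i-1$ and
\begin{align*}
E_i-E_{i-1}&=|P_i|+(j_i-j_{i-1})h(\lambda^{i-1})+(d_i-j_i)^2-1+2j_i(d_i-j_i-1)\\
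&=|\sigma_i|-|\tau_i|+d_i^2-(j_i+1)^2.
\end{align*}
Summing over $i$ and writing $\lambda=\lambda^r$, we obtain
\begin{align*}
|\Lambda|=|\lambda|+j_rh(\lambda)+\sum_{i=1}^r\left((j_i+1)^2+|\tau_i|\right),\qquad \ell(\Lambda)=\ell(\lambda)+\sum_{i=1}^r(j_i+1).
\end{align*}
For given $\mathbf j$, the multisets $\tau_i$ are counted by $\prod_i1/(q;q)_{j_i-j_{i-1}}$. Applying \eqref{algZ} and then \eqref{parity} to this product finishes the proof.
\end{proof}

The next lemma trades the dependence on the largest part for a dependence on the smallest part.

\begin{lemma}\label{trade}
Let $p\geq1$ and $j\geq0$. With $\mu$ running over the sequences $\mu_1\geq\dots\geq\mu_p\geq0$,
\begin{align*}
\frac1{(Q;Q)_j}\sum_\mu Q^{|\mu|+j(p+\mu_1)}\doteq\sum_\mu Q^{|\mu|}\qb{\mu_p}{j}_Q.
\end{align*}
\end{lemma}

\begin{proof}
Given $\mu$ and $\theta_1\geq\dots\geq\theta_j\geq0$, form
\begin{align*}
\xi=(\theta_1+\mu_1,\dots,\theta_j+\mu_1,\ \mu_1,\dots,\mu_p).
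\end{align*}
This is an arbitrary partition with at most $p+j$ parts, and its weight on the left is $Q^{|\xi|+jp}$. Take $(\xi_1+j,\dots,\xi_p+j)$ as the new $\mu$. The remaining entries $\xi_{p+1},\dots,\xi_{p+j}$ form an arbitrary partition in a $j\times\xi_p$ rectangle, as required on the right.
\end{proof}

\begin{lemma}\label{poly}
For $m\geq1$,
\begin{align*}
\sum_{\mathbf j}A_{\mathbf j}\qb{m-1}{j_r}_Q\doteq W_{k,m}(y).
\end{align*}
\end{lemma}

\begin{proof}
Both sides are $1$ if $r=0$. Let $r\geq1$, and put $M=m-1$. Apply Lemma \ref{signed}, and divide the interval $(M-j_r,M]$ into the intervals $(M-j_i,M-j_{i-1}]$. The left side becomes
\begin{align*}
\sum_{\mathbf j:\,j_r\leq M}\qb{M}{j_1-j_0,\dots,j_r-j_{r-1},M-j_r}_q\ \prod_{i=1}^ry^{j_i+1}q^{(j_i+1)^2}(-q^{M-j_i+1};q)_{j_i-j_{i-1}}.
\end{align*}
Expand the $i$th product by \eqref{stair}, with summation index $e_i=j_i-t_i$, and use \eqref{regroup}. We obtain the sum, over the chains
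\begin{align*}
0\leq t_1\leq j_1\leq t_2\leq\dots\leq t_r\leq j_r\leq t_{r+1}=M,
\end{align*}
of the terms
\begin{align*}
\qb{M}{t_1,e_1,t_2-j_1,\dots,e_r,t_{r+1}-j_r}_q\ \prod_{i=1}^ry^{j_i+1}q^{(j_i+1)^2+e_i(M-j_i)+\binom{e_i+1}2}.
\end{align*}
Since $(j_i+1)^2-(t_i+1)^2=e_i(j_i+t_i+2)$, the $i$th factor of the product equals
\begin{align*}
y^{t_i+1}q^{(t_i+1)^2}\cdot y^{e_i}q^{e_i(M+t_i+2)+\binom{e_i+1}2}.
\end{align*}
Now group $e_i$ with the next entry $t_{i+1}-j_i$, and sum over $e_i$ by \eqref{stair}, keeping the $t_i$ fixed. The result is
\begin{align*}
\sum_{0\leq t_1\leq\dots\leq t_{r+1}=M}\ \prod_{i=1}^ry^{t_i+1}q^{(t_i+1)^2}\qb{t_{i+1}}{t_i}_q(-yq^{M+t_i+3};q)_{t_{i+1}-t_i}.
\end{align*}
The last factors multiply to $(-yq^{M+t_1+3};q)_{M-t_1}$. Setting $s_i=t_i+1$ gives \eqref{W}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For $\pi\in\mathcal E$, write $2m(\pi)$ for its smallest part. We first show that
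\begin{align}\label{Gk}
\sum_{\gamma\in\mathcal G_k}y^{\ell(\gamma)}q^{|\gamma|}\doteq\sum_{\pi\in\mathcal M}y^{p+\red(\pi)}q^{|\pi|}\,W_{k,m(\pi)}(y).
\end{align}
Given $\gamma\in\mathcal G_k$, let $s_i$ be the smallest part after $i-1$ strippings, and put $m=s_{k-1}$. The $i$th stripping removes one part $s_i$ and $s_i-1$ arbitrary parts in $[s_i,s_{i+1}]$. These are counted by $y^{s_i}q^{s_i^2}\qb{s_{i+1}-1}{s_i-1}_q$.

Among the remaining parts, merge equal pairs into red parts and color the unpaired parts blue. The condition defining $\mathcal G_k$ says exactly that the smallest red part is $2m$ and that all blue parts exceed $m+s_1$. The blue parts in $(m+s_1,2m]$ supply the remaining factor in \eqref{W}. The other blue parts and the red parts form an arbitrary $\pi\in\mathcal M$ with $m(\pi)=m$. This proves \eqref{Gk}.

Whether $(v,\mu)$ lies in $\mathcal E^-$ depends only on $v$. Let $V$ be the set of words $v$ for which it does. By \eqref{mu}, the smallest part is then $2(\mu_p+1)$. Set $y=1$, restrict the bijection of Lemma \ref{reduce} to positive odd $k$-rank, and parametrize $\lambda$ by $(v,\mu)\in\mathcal E^-$ as in \eqref{theta}. With $p$ denoting the number of blocks of $v$, we get
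\begin{align*}
\sum_{\substack{\Lambda\text{ with positive}\\ \text{odd $k$-rank}}}q^{|\Lambda|}
&\doteq\sum_{v\in V}q^{\wt(v)}\sum_{\mathbf j}\frac{A_{\mathbf j}}{(Q;Q)_{j_r}}\sum_\mu Q^{|\mu|+j_r(p+\mu_1)}\\
&\doteq\sum_{v\in V}\sum_\mu q^{\wt(v)+2|\mu|}\sum_{\mathbf j}A_{\mathbf j}\qb{\mu_p}{j_r}_Q&&\text{by Lemma \ref{trade}}\\
&\doteq\sum_{\pi\in\mathcal E^-}q^{|\pi|}\,W_{k,m(\pi)}(1)&&\text{by Lemma \ref{poly}}.
\end{align*}
The bijection $\mathcal M\to\mathcal E^-$ does not change the sizes of the parts. Composing with its inverse and with \eqref{Gk} gives the required bijection onto $\mathcal G_k$.

For the refinement, keep $y$ and take all odd $k$-ranks. Parametrize $\lambda$ by $\Phi^{-1}(\lambda)=(v,\mu)\in\mathcal E$. The formulas \eqref{theta} still hold, by \eqref{size} and \eqref{hook}, and $\ell(\lambda)$ is the number of ones in $v$. The same three steps therefore give
\begin{align*}
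\sum_{\Lambda\text{ with odd $k$-rank}}y^{\ell(\Lambda)}q^{|\Lambda|}\doteq\sum_{\pi\in\mathcal E}y^{p+\red(\pi)}q^{|\pi|}\,W_{k,m(\pi)}(y)\doteq(1+y^{-1})\sum_{\gamma\in\mathcal G_k}y^{\ell(\gamma)}q^{|\gamma|},
\end{align*}
where the last step uses \eqref{pm} and \eqref{Gk}. It remains to compare coefficients of $y^\ell q^n$.
\end{proof}

\section{Representations of the rank generating functions}\label{rep}

\begin{proof}[\textbf{Proof of Theorem \ref{series}}]
Put $T_m=(Q^m;Q)_\infty/(z^2Q^m;Q)_\infty$. We need the following extension of the identity in Lemma \ref{trade}:
\begin{align}\label{ztrade}
\frac1{(Q;Q)_j}\sum_\mu z^{2\mu_1}Q^{|\mu|+j(p+\mu_1)}=\sum_\mu Q^{|\mu|}\qb{\mu_p}{j}_QT_{\mu_p+1}.
\end{align}
Reading $\mu$ by columns shows that the left side is $Q^{jp}/\big((Q;Q)_j(z^2Q^{j+1};Q)_p\big)$. On the right, the sequences with $\mu_p=j+i$ have generating function $Q^{(j+i)p}/(Q;Q)_{p-1}$. So the right side is
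\begin{align*}
\frac{Q^{jp}(Q;Q)_\infty}{(Q;Q)_{p-1}(Q;Q)_j(z^2Q^{j+1};Q)_\infty}\sum_{i=0}^\infty\frac{(z^2Q^{j+1};Q)_i}{(Q;Q)_i}Q^{ip}.
\end{align*}
By the $q$-binomial theorem \cite[(II.3)]{gr}, the sum over $i$ equals $(z^2Q^{j+p+1};Q)_\infty/(Q^p;Q)_\infty$. This proves \eqref{ztrade}.

Take the odd part in $z$ of Lemma \ref{reduce}, and write $\lambda=\Phi(\pi)$ with $\pi=(v,\mu)\in\mathcal E$. By \eqref{hook}, we have $\rank(\lambda)=2\mu_1+1-2\red(\pi)$, and $\red(\pi)$ depends only on $v$. We may therefore repeat the last computation of Section \ref{krank} with \eqref{ztrade} in place of Lemma \ref{trade}. It gives
\begin{align}\label{oddpart}
\frac{R_k(z,y)-R_k(-z,y)}2=z\sum_{\pi\in\mathcal E}z^{-2\red(\pi)}y^{p+\red(\pi)}q^{|\pi|}\,T_{m(\pi)}W_{k,m(\pi)}(y).
\end{align}
Here each blue part carries the weight $y$ and each red part the weight $y^2/z^2$. With these weights, the partitions in $\mathcal C$ with smallest part $2m$ have generating function
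\begin{align*}
\left(\frac{1+yq^{2m}}{1-y^2q^{2m}/z^2}-1\right)\frac{(-yq^{2m+1};q)_\infty}{(y^2q^{2m+2}/z^2;q^2)_\infty}=\left(y+\frac{y^2}{z^2}\right)\frac{q^{2m}(-yq^{2m+1};q)_\infty}{(y^2q^{2m}/z^2;q^2)_\infty}.
\end{align*}
Substituting this in \eqref{oddpart} proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{dyson}}]
The nonempty partitions of even rank are the images under $\Phi$ of the partitions $\pi=(v,\mu)$ with odd smallest part. That part is $2m-1$ with $m=\mu_p+1$, and the rank is $2\mu_1-2\red(\pi)$. Using \eqref{ztrade} with $j=0$ and the same weights as above, we find that
\begin{align*}
\frac{R_2(z,y)+R_2(-z,y)}2=\sum_{m=1}^\infty\frac{yq^{2m-1}(-yq^{2m};q)_\infty}{(y^2q^{2m}/z^2;q^2)_\infty}\,T_m.
\end{align*}
Adding the case $k=2$ of Theorem \ref{series} gives the result.
\end{proof}

\section{Concluding Remarks}\label{conc}

For $k=2$, Theorem \ref{refined} gives the rank of the image by a closed formula. For $k\geq3$, we can find the $k$-rank only by running the bijection of Theorem \ref{main}.

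\emph{Is there an equally simple statistic on $\mathcal G_k$ that determines the $k$-rank?}

The set $\mathcal G_k$ reflects the parity of the $k$-rank through a condition on the small parts alone. For Dyson's rank, Theorem \ref{master} describes every residue class to every modulus, but in general the description involves all the parts. We do not know for which other moduli a condition on the small parts suffices.

\begin{thebibliography}{99}

\bibitem{abr} R. M. Adin, F. Brenti and Y. Roichman, \emph{Equi-distribution over descent classes of the hyperoctahedral group}, J. Combin. Theory Ser. A \textbf{113} (2006), 917--933.

\bibitem{ak} G. E. Andrews and R. Kumar, \emph{Rank, two-color partitions and Mock theta function}, arXiv:2501.07068.

\bibitem{bbd} K. Banerjee, K. Bringmann and A. Dixit, \emph{Restricted overpartitions and concave compositions: their modularity and asymptotics}, arXiv:2601.03998.

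\bibitem{bressoud} D. M. Bressoud, \emph{Lattice paths and the Rogers--Ramanujan identities}, Number Theory, Madras 1987, Lecture Notes in Math. \textbf{1395}, Springer, 1989, 140--172.

\bibitem{dy} A. Dixit and A. J. Yee, \emph{Generalized higher order spt-functions}, Ramanujan J. \textbf{31} (2013), 191--212.

\bibitem{fh} D. Foata and G.-N. Han, \emph{Signed words and permutations, I: A fundamental transformation}, Proc. Amer. Math. Soc. \textbf{135} (2007), 31--40.

\bibitem{garvan} F. G. Garvan, \emph{Generalizations of Dyson's rank and non-Rogers--Ramanujan partitions}, Manuscripta Math. \textbf{84} (1994), 343--359.

\bibitem{gr} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{hlr} J. Haglund, N. Loehr and J. B. Remmel, \emph{Statistics on wreath products, perfect matchings, and signed words}, European J. Combin. \textbf{26} (2005), 835--868.

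\bibitem{ks} W. Keith and B. E. Sagan, \emph{Partitions with parity restrictions: a bijective approach}, arXiv:2607.03293.

\bibitem{konan} I. Konan, \emph{Weighted words at degree two, II: flat partitions, regular partitions, and application to level one perfect crystals}, Electron. J. Combin. \textbf{29} (2022), no.~1.

\bibitem{sylvester} J. J. Sylvester, with insertions by F. Franklin, \emph{A constructive theory of partitions, arranged in three acts, an interact and an exodion}, Amer. J. Math. \textbf{5} (1882), 251--330.

\end{thebibliography}
\end{document}
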